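\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ghd}{Ghd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ppd}{ppd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\sfli}{sfli}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\PGFdim}{\operatorname{PGF\text{-}dim}}
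\newcommand{\PGFcd}{\widetilde{\Gcd}}
\newcommand{\GFlat}{\mathtt{GFlat}}
\newcommand{\PGF}{\mathtt{PGF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Purity and Gorenstein dimensions of groups]{Purity, Gorenstein flat modules and Gorenstein dimensions of groups over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every group $G$ and every commutative ring $k$, the Gorenstein cohomological dimension $\Gcd_kG$ equals the projectively coresolved Gorenstein flat (PGF) dimension of $G$ and is at least the Gorenstein homological dimension $\Ghd_kG$. Hence the estimate $\Ghd_kG\le\Gcd_kG\le\Ghd_kG+m+1$ for groups of cardinality at most $\aleph_m$, known when the injective $k$-modules have bounded flat dimension, holds over all commutative rings. We also show that both dimensions may be computed over a countable subring of $k$ which is independent of $G$, and that their finiteness is always equivalent to the existence of a characteristic or weak characteristic module. For modules over any ring, we show that the PGF-dimension of a Gorenstein flat module is at most its pure projective dimension. This extends Stergiopoulou's bound $m+1$ from $\aleph_m$-presented modules to modules of any size which have a presentation with at most $\aleph_m$ distinct coefficients.
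\end{abstract}

\subjclass[2020]{Primary 20J05; Secondary 16E10, 18G25, 20J06}
\keywords{Gorenstein flat module, PGF-dimension, pure projective dimension, Gorenstein dimensions of groups, characteristic module, core of a ring}
\maketitle

\section{Introduction}

The homological and cohomological dimensions of a group $G$ of cardinality at most $\aleph_m$, where $m$ is a nonnegative integer, satisfy
\[
\hd_kG\;\le\;\cd_kG\;\le\;\hd_kG+m+1
\]
over every commutative ring $k$ (see \cite[Theorem~4.6 and p.~56]{Bieri}). The second inequality comes from the bounds of Jensen and Osofsky on the projective dimension of flat modules. The first one only expresses that projective modules are flat.

For the Gorenstein dimensions $\Ghd_kG=\Gfd_{kG}k$ and $\Gcd_kG=\Gpd_{kG}k$, neither inequality is formal. Stergiopoulou \cite[Theorems~A and~B]{St2} has obtained the second one, by showing that $\aleph_m$-presented Gorenstein flat modules have PGF-dimension at most $m+1$. Her two-sided estimate \cite[Corollary~C]{St2} requires the finiteness of $\sfli k$, the supremum of the flat dimensions of the injective $k$-modules. This is the hypothesis under which the first inequality was proved by Kaperonis and Stergiopoulou \cite[Theorem~3.10]{KS}. It cannot be removed by an argument valid for all modules, because Zhang \cite{Zh} has constructed Gorenstein projective modules which are not Gorenstein flat, even over commutative coherent rings.

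In this paper we strengthen the module-theoretic theorem of \cite{St2}, and we prove the two-sided estimate with no hypothesis on $k$. Rings are associative and unital, and modules are left modules unless we say otherwise. We write $\PGFdim_RM$ for the dimension of a module with respect to the projectively coresolved Gorenstein flat (PGF) modules of \v{S}aroch and \v{S}\v{t}ov\'i\v{c}ek \cite{SS}, and we put $\PGFcd_kG=\PGFdim_{kG}k$. The pure projective dimension of $M$ is denoted by $\ppd_RM$.

We begin with the result on modules.

\begin{introtheorem}\label{theoA}
Let $R$ be a ring and $M$ be a Gorenstein flat $R$-module. Then,
\[
\PGFdim_RM\;\le\;\ppd_RM .
\]
In particular, $\PGFdim_RM\le m+1$ if $M$ has a presentation, with any number of generators and relations, in which at most $\aleph_m$ distinct elements of $R$ occur as coefficients.
\end{introtheorem}

The last condition holds for every $\aleph_m$-presented module, so Theorem~\ref{theoA} contains \cite[Theorem~A]{St2}. It also holds for every module over a ring of cardinality at most $\aleph_m$, a case which is treated by a separate argument in \cite[Remark~4.6]{St2}. When $\ppd_RM=0$, the theorem says that pure projective Gorenstein flat modules are PGF; for finitely presented modules this is \cite[Theorem~A]{St1}.

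Our principal result concerns groups.

\begin{introtheorem}\label{theoB}
For every commutative ring $k$ and every group $G$, we have
\[
\Ghd_kG\;\le\;\Gcd_kG\;=\;\PGFcd_kG .
\]
If $G$ has cardinality at most $\aleph_m$, then
\[
\Ghd_kG\;\le\;\Gcd_kG\;=\;\PGFcd_kG\;\le\;\Ghd_kG+m+1 .
\]
In particular, if $|G|<\aleph_\omega$ and one of the three dimensions is finite, then so are the others.
\end{introtheorem}

The upper bound $\Ghd_kG+m+1$ is that of \cite[Theorem~B]{St2}, and it cannot be lowered. The new assertion is the first display. It was known when $\sfli k<\infty$ (see \cite[Theorem~3.10]{KS} and \cite[Proposition~2.13]{St0}). Over a general ring $k$, the available results restrict the group. Emmanouil, Golfis and Ren \cite{EGR} treat groups of type $\mathrm{FP}_\infty$. Dai and Zhang \cite[Proposition~2.2]{DZ}, extending work of Wang and Liang \cite{WL}, show that strongly $\aleph_1$-presented Gorenstein projective modules are Gorenstein flat, which gives $\Ghd_kG\le\Gcd_kG$ for $|G|\le\aleph_1$. In \cite{St2}, the equality $\Gcd_kG=\PGFcd_kG$ is obtained when $|G|<\aleph_\omega$ and $\Ghd_kG$ is already known to be finite.

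To prove Theorem~\ref{theoB}, we forget the $k$-module structure and study coinduced modules over $\Z G$. We then return to $k$ through a small subring, which turns out to determine both dimensions.

\begin{introtheorem}\label{theoC}
Every nonzero commutative ring $k$ contains a countable subring $\Lambda$ with $\sfli\Lambda\le1$, such that
\[
\Ghd_kG=\Ghd_\Lambda G\qquad\text{and}\qquad\Gcd_kG=\Gcd_\Lambda G
\]
for every group $G$. Moreover, $\Gcd_kG$ (respectively, $\Ghd_kG$) is finite if and only if $G$ has a characteristic module (respectively, a weak characteristic module) over $k$.
\end{introtheorem}

The criteria in terms of characteristic modules were established under finiteness conditions on $k$ in \cite{ET,ET2,KS,RY,St0}. Theorem~\ref{theoC} allows one to remove such conditions from other results as well. For example, both dimensions are monotone with respect to subgroups over every commutative ring (see Corollary~\ref{cor:mono}). Also, a finite Gorenstein homological dimension is always attained over a prime field (see Corollary~\ref{cor:field}). Detection by a field was proved in \cite[Theorem~F]{St1} for groups of type $\mathrm{FP}_\infty$ over a principal ideal domain.

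Several of our tools have antecedents. The ring $\Lambda$ is the core of $k$, introduced by Bousfield and Kan \cite{BK} (see also \cite{Pic} for its purity in $k$); we prove directly the properties of it that we need. The passage from a characteristic module to a complete resolution follows Cornick and Kropholler \cite{CK}, and the descent argument for projectivity is that of Raynaud and Gruson \cite{RG}. Coefficient retractions are also used, in positive characteristic, in the work of Zhang and Dai \cite{ZD} on the Gedrich--Gruenberg invariants of group rings.

Section~\ref{sec:prelim} states the known results on which we rely, and Section~\ref{sec:pure} proves Theorem~\ref{theoA}. In Section~\ref{sec:step} we construct $\Lambda$ and prove the key finiteness statement, Proposition~\ref{prop:key}. Section~\ref{sec:groups} contains the proofs of Theorems~\ref{theoB} and~\ref{theoC}, followed by a discussion of sharpness and the applications. Appendix~\ref{sec:appendix} supplies the descent result used in Theorem~\ref{theoC}.

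\section{Preliminaries}\label{sec:prelim}

In this section $R$ is any ring. We write $\Omega^nM$ for the $n$-th syzygy in a projective resolution of $M$, with $\Omega^0M=M$.

\subsection{Gorenstein modules and their dimensions}

A module is \emph{Gorenstein projective} if it is a cycle of an acyclic complex of projective modules which stays acyclic under $\operatorname{Hom}_R(-,Q)$ for all projective $Q$. It is \emph{Gorenstein flat} (respectively, \emph{PGF}) if it is a cycle of an acyclic complex of flat (respectively, projective) modules which stays acyclic under $I\otimes_R-$ for all injective right modules $I$. Resolutions by these three classes define $\Gpd_R$, $\Gfd_R$ and $\PGFdim_R$. We denote the last two classes by $\GFlat(R)$ and $\PGF(R)$. The class $\PGF(R)^\perp$ consists of the modules $L$ with $\Ext^1_R(N,L)=0$ for all $N\in\PGF(R)$.

\begin{proposition}\label{prop:known}
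Let $M$ be an $R$-module and $n\ge0$.
\begin{enumerate}
\item[(i)] The pair $(\PGF(R),\PGF(R)^\perp)$ is a complete hereditary cotorsion pair, whose two classes intersect in the projective modules. The class $\PGF(R)^\perp$ contains the flat modules and has the two-out-of-three property for short exact sequences \cite[Theorems~4.4 and~4.9]{SS}.
\item[(ii)] The module $M$ is Gorenstein flat if and only if there is an exact sequence $0\to M\to F\to N\to0$ with $F$ flat and $N$ PGF. The class $\GFlat(R)$ is closed under extensions, and $\GFlat(R)\cap\PGF(R)^\perp$ is the class of flat modules \cite[Theorem~4.11 and Corollary~4.12]{SS}.
\item[(iii)] We have $\Gfd_RM\le n$ if and only if $\Omega^nM$ is Gorenstein flat \cite[Theorem~2.8]{Ben}, and $\PGFdim_RM\le n$ if and only if $\Omega^nM$ is PGF \cite{DE}.
\item[(iv)] Both $\Gfd_RM$ and $\Gpd_RM$ are at most $\PGFdim_RM$. If $\PGFdim_RM$ is finite, then it equals $\Gpd_RM$ \cite[Corollary~13]{DE}.
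\item[(v)] If $\Gpd_RM\le n$, then there is an exact sequence $0\to M\to A\to B\to0$ with $\pd_RA\le n$ and $B$ Gorenstein projective \cite[Lemma~2.17]{CFH}.
\end{enumerate}
\end{proposition}

We shall use the following standard consequence.

\begin{lemma}\label{lem:approx}
Every module $M$ fits into an exact sequence $0\to M\to A\to B\to0$ with $A\in\PGF(R)^\perp$ and $B\in\PGF(R)$. For any such sequence,
\[
\Gfd_RM=\fd_RA\qquad\text{and}\qquad\PGFdim_RM=\pd_RA .
\]
\end{lemma}

\begin{proof}
The sequence exists because the cotorsion pair is complete. The horseshoe lemma gives exact sequences $0\to\Omega^nM\to\Omega^nA\to\Omega^nB\to0$, where $\Omega^nA\in\PGF(R)^\perp$ and $\Omega^nB$ is PGF. By Proposition~\ref{prop:known}(i) and (ii), the module $\Omega^nM$ is PGF exactly when $\Omega^nA$ is projective, and it is Gorenstein flat exactly when $\Omega^nA$ is flat. Now apply Proposition~\ref{prop:known}(iii).
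\end{proof}

\subsection{The pure projective dimension}

An exact sequence is \emph{pure} if it stays exact after tensoring with every right module. The \emph{pure projective} modules are those which are projective relative to pure short exact sequences. Equivalently, they are the direct summands of direct sums of finitely presented modules. The dimension $\ppd_RM$ is the least length of a pure exact resolution of $M$ by pure projective modules. The next theorem is due to Gruson--Jensen and Kie\l pi\'nski--Simson.

\begin{theorem}[\cite{GJ,KiS}]\label{theo:GJ}
If $|R|\le\aleph_m$, then $\ppd_RM\le m+1$ for every $R$-module $M$.
\end{theorem}

\subsection{Diagonal actions and characteristic modules}

Let $k$ be a commutative ring and $G$ be a group. We identify left and right $kG$-modules by means of $g\mapsto g^{-1}$, and we let $G$ act diagonally on tensor products over $k$. For any $kG$-module $N$, the module $kG\otimes_kN$ is induced from the underlying $k$-module of $N$ (see \cite[Chapter~III, \S5]{Brown}). Using the Govorov--Lazard theorem in the flat case, we obtain
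\begin{equation}\label{eq:diag1}
\pd_{kG}(P\otimes_kN)\le\pd_kN,\qquad\fd_{kG}(F\otimes_kN)\le\fd_kN
\end{equation}
for $P$ projective and $F$ flat over $kG$. If $N$ is $k$-flat, then tensoring resolutions with $N$ shows that, for every $kG$-module $M$,
\begin{gather}
\pd_{kG}(M\otimes_kN)\le\pd_{kG}M+\pd_kN,\qquad\fd_{kG}(M\otimes_kN)\le\fd_{kG}M,\label{eq:diag2}\\
\Tor^{kG}_j(M,N)\cong H_j(G,M\otimes_kN).\label{eq:diag3}
\end{gather}

A \emph{characteristic module} for $G$ over $k$ is a $k$-projective $kG$-module $A$ with $\pd_{kG}A<\infty$ which admits a $k$-split $kG$-monomorphism $k\to A$ (see \cite{ET}). A \emph{weak characteristic module} is a $k$-flat $kG$-module $A$ with $\fd_{kG}A<\infty$ which admits a $k$-pure $kG$-monomorphism $k\to A$ (see \cite{KS}).

For an abelian group $W$, we denote by $W^G$ the coinduced module of \emph{all functions} $\varphi:G\to W$, with $(g\varphi)(x)=\varphi(xg)$. The functor $W\mapsto W^G$ is exact. If $W$ is a ring, then $W^G$ is a ring under pointwise multiplication, and $G$ acts on it by ring automorphisms.

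\section{Pure resolutions and the proof of Theorem~\texorpdfstring{\ref{theoA}}{A}}\label{sec:pure}

The proof compares a pure projective resolution of $M$ with a projective resolution of a single flat module containing $M$.

\begin{proof}[Proof of Theorem~\ref{theoA}]
We may assume that $d=\ppd_RM$ is finite. By Proposition~\ref{prop:known}(ii), there is an exact sequence
\[
0\rightarrow M\xrightarrow{\ \iota\ }F\rightarrow N\rightarrow0
\]
with $F$ flat and $N$ PGF. Lemma~\ref{lem:approx} gives $\PGFdim_RM=\pd_RF$, so we must show that $\pd_RF\le d$.

Let $\mathbf Q\to M$ be a pure projective resolution of length $d$, and let $\mathbf P\to M$ and $\mathbf P'\to F$ be projective resolutions. The identity of $M$ lifts to a chain map $\mathbf P\to\mathbf Q$. Since $F$ and its syzygies are flat, the resolution $\mathbf P'\to F$ is pure exact, and hence $\iota$ lifts to a chain map $\mathbf Q\to\mathbf P'$. The composite $\mathbf P\to\mathbf P'$ lifts $\iota$ and vanishes in degree $d+1$. Therefore, for every module $L$, the map $\iota^*$ in the exact sequence
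\[
\Ext^{d+1}_R(N,L)\rightarrow\Ext^{d+1}_R(F,L)\xrightarrow{\ \iota^*\ }\Ext^{d+1}_R(M,L)
\]
is zero. If $L$ is flat, the first group vanishes by Proposition~\ref{prop:known}(i), and so $\Ext^{d+1}_R(F,L)=0$. Taking $L=\Omega^{d+1}F$, we find that $\Ext^1_R(\Omega^dF,\Omega^{d+1}F)=0$. Thus $P'_d\to\Omega^dF$ splits, and $\pd_RF\le d$.

For the second assertion, let $R_0\subseteq R$ be the subring generated by the coefficients of the presentation, so that $|R_0|\le\aleph_m$. The same presentation defines an $R_0$-module $M_0$ with $M\cong R\otimes_{R_0}M_0$. The functor $R\otimes_{R_0}-$ preserves pure exact sequences and pure projective modules. Hence $\ppd_RM\le\ppd_{R_0}M_0\le m+1$, by Theorem~\ref{theo:GJ}.
\end{proof}

\section{The reduction step}\label{sec:step}

Throughout this section, $k$ is a nonzero commutative ring and $G$ is a group. We construct the subring $\Lambda\subseteq k$, together with an explicit $\Lambda G$-module whose projective or flat dimension is finite as soon as the corresponding Gorenstein dimension of $G$ over $k$ is finite.

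\subsection{The subring \texorpdfstring{$\Lambda$}{Lambda}}

For a prime number $p$, we put
\[
e(p)=\inf\{e\ge0:p^ek=p^{e+1}k\}\in\{0,1,\dots,\infty\},
\]
and we let $S$ be the set of primes with $e(p)<\infty$. If $k$ has positive characteristic, then $S$ contains all primes. In general,
\begin{equation}\label{eq:char}
k/p^rk\ \text{ has characteristic $p^r$ for every integer $r$ with $1\le r\le e(p)$},
\end{equation}
since otherwise $p^{r-1}\in p^rk$.

Let $p\in S$ and $e=e(p)$, and choose $x\in k$ with $p^e=p^{e+1}x$. Then $f=(px)^e$ satisfies $p^ef=p^e$ and $pxf=f$. Thus $f$ is the idempotent generating $p^ek$, and $u_p=xf$ is the inverse of $p$ in the ring $fk$. Setting $\epsilon_p=1-f$, we have
\[
pu_p=1-\epsilon_p,\qquad\epsilon_pu_p=0,\qquad p^{e(p)}\epsilon_p=0 .
\]
We define $\Lambda$ to be the subring of $k$ generated by the elements $u_p$, $p\in S$. It is countable and contains the idempotents $\epsilon_p$. These are pairwise orthogonal, because they are killed by coprime integers. We put $J=\bigoplus_{p\in S}\epsilon_p\Lambda$, a projective ideal of $\Lambda$.

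\begin{lemma}\label{lem:core}
Let $M$ be a $\Lambda$-module.
\begin{enumerate}
\item[(i)] We have $\epsilon_p\Lambda\cong\Z/p^{e(p)}$ for $p\in S$. The ring $\Lambda/J$ is $\Z[S^{-1}]$ if $k$ has characteristic zero, and is zero otherwise.
\item[(ii)] There is an exact sequence $0\to\bigoplus_{p\in S}\epsilon_pM\to M\to M[S^{-1}]\to0$.
\item[(iii)] Assume that $\epsilon_pM$ is free over $\epsilon_p\Lambda$ for all $p\in S$. Then $\fd_\Lambda M\le1$ and $\pd_\Lambda M\le2$. If, in addition, every prime $q\notin S$ acts injectively on $M$, then $M$ is flat.
\item[(iv)] We have $\sfli\Lambda\le1$. If $\fd_\Lambda M<\infty$, then $\pd_\Lambda M\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\epsilon_pk\cong k/p^{e(p)}k$, we have $\Z\epsilon_p\cong\Z/p^{e(p)}$ by \eqref{eq:char}. For $q\in S\setminus\{p\}$, the element $\epsilon_pu_q$ is the inverse of $q$ in $\epsilon_pk$, and so it lies in $\Z\epsilon_p$. As $\epsilon_pu_p=0$, it follows that $\epsilon_p\Lambda=\Z\epsilon_p$. The ring $\Lambda/J$ is generated by the inverses of the primes in $S$, so it is a quotient of $\Z[S^{-1}]$. In characteristic zero this quotient is not proper, since $J$ is a torsion group. In positive characteristic, $\Lambda/J$ is a torsion $\Q$-algebra and hence zero.

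(ii) The submodule $JM=\bigoplus_p\epsilon_pM$ is $S$-torsion, and the primes in $S$ act invertibly on $M/JM$. Hence $M/JM=M[S^{-1}]$.

(iii) The left-hand term in (ii) is projective. The right-hand term is a module over $\Lambda/J=\Lambda[S^{-1}]$, which is zero or a principal ideal domain. As a $\Lambda$-module, $\Lambda/J$ is flat and has projective dimension at most $1$. This gives both bounds. Under the additional hypothesis, $M[S^{-1}]$ is torsion-free and hence flat.

(iv) A module over $\Z/p^e$ which is injective, or which has finite flat dimension, is free. Hence (iii) applies to the injective $\Lambda$-modules and to those of finite flat dimension.
\end{proof}

There need not be an additive retraction of $k$ onto $\Lambda$, and we use a larger target instead. Let $V(p)=\epsilon_p\Lambda$ for $p\in S$, and let $V(p)$ be the ring $\Z_p$ of $p$-adic integers for $p\notin S$. Let $V(0)=\Q$ if $k$ has characteristic zero, and $V(0)=0$ otherwise. All these rings are $\Lambda$-algebras; for $V(0)$ and for $V(p)$ with $p\notin S$, the structure map factors through $\Lambda/J$. We put
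\[
V=V(0)\times\prod_pV(p)\qquad\text{and}\qquad X=V^G .
\]
Then $X$ is a $\Lambda G$-module, and $\epsilon_pX\cong(\Z/p^{e(p)})^G$ for $p\in S$.

\begin{lemma}\label{lem:V}
With this notation, the following assertions hold.
\begin{enumerate}
\item[(i)] There is an additive map $\rho:k\to V$ with $\rho(1)=1$.
\item[(ii)] The constant functions give an exact sequence of $\Lambda G$-modules
\[
0\to\Lambda\to X\to\overline X\to0,
\]
in which $\overline X$, and hence also $X$, is $\Lambda$-flat.
\item[(iii)] The inclusion $\Lambda\to k$ is a pure monomorphism of $\Lambda$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We treat each nonzero factor of $V$ separately. For $V(0)=\Q$, we use that $\Q$ is an injective abelian group. For an integer $r$ with $1\le r\le e(p)$, let $E_r$ be the set of additive maps $k\to\Z/p^r$ sending $1$ to $1$. It is nonempty, by \eqref{eq:char} and the self-injectivity of $\Z/p^r$. This settles the case $p\in S$. If $p\notin S$, the sets $E_r$ form an inverse system of nonempty compact Hausdorff spaces, for the topology of pointwise convergence. Their inverse limit is nonempty, and an element of it is the required map $k\to\Z_p$.

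(ii) The ring $\Lambda/J$ embeds in $V(0)$ and $J$ embeds in $\prod_{p\in S}V(p)$, so $\Lambda\to X$ is injective. For $p\in S$, the module $\epsilon_p\overline X$ is a product of copies of $\Z/p^{e(p)}$. It is therefore injective, and hence free, over that ring.

Now let $q\notin S$. Multiplication by $q$ is injective on $V$ and on $X$. Since $qJ=J$, the map $\Lambda/q\Lambda\to V(q)/qV(q)=\F_q$ is an isomorphism. Thus, if $\xi\in X$ and $q\xi\in\Lambda$, then $q\xi\in q\Lambda$, and so $\xi\in\Lambda$. This shows that $q$ acts injectively on $\overline X$, which is flat by Lemma~\ref{lem:core}(iii).

(iii) For $p\in S$, every $\Lambda$-module is the direct sum of the kernel and the image of multiplication by $p^{e(p)}$. The element $u_p$ acts as zero on the kernel and as the inverse of $p$ on the image. It follows that every additive map between $\Lambda$-modules is $\Lambda$-linear. In particular, $\rho$ is $\Lambda$-linear, and $\Lambda\to k\xrightarrow{\rho}V$ is the structure map. This composite is pure, by (ii) applied to the trivial group. Hence $\Lambda\to k$ is pure.
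\end{proof}

\subsection{Coinduced modules}

In this subsection, $\dim$ stands either for $\pd$ throughout or for $\fd$ throughout. The point of the next lemma is that the embedding of $k$ is not assumed to be split or pure.

\begin{lemma}\label{lem:retract}
Let $0\to k\to A^0\xrightarrow{\partial}A^1$ be an exact sequence of $\Z G$-modules, where $G$ acts trivially on $k$ and $\dim_{\Z G}A^i\le d$ for $i=0,1$. Let $W$ be a ring which admits an additive map $\sigma:k\to W$ with $\sigma(1)=1$. Then, $\dim_{\Z G}W^G\le d+1$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to W\to D^0\xrightarrow{\pi}D^1\to0$ with $D^0$ and $D^1$ divisible abelian groups. We extend $\sigma$ to an additive map $h^0:A^0\to D^0$. The map $\pi h^0$ factors through $A^0/k\subseteq A^1$, so there is an additive map $h^1:A^1\to D^1$ with $h^1\partial=\pi h^0$. The formula $\widetilde h^i(a)(g)=h^i(ga)$ defines a morphism of complexes of $\Z G$-modules
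\[
\mathbf Y=\bigl(A^0\to A^1\bigr)\longrightarrow\bigl((D^0)^G\to(D^1)^G\bigr),
\]
both placed in homological degrees $0$ and $-1$. The target is quasi-isomorphic to $U=W^G$. The element $1\in k$ is a $G$-invariant cycle of $\mathbf Y$, and $\widetilde h^0(1)$ is the constant function $1$. Consequently, in the derived category of $\Z G$-modules, the unit map $\Z\to U$ factors as $\Z\to\mathbf Y\to U$.

We apply the functor $-\otimes^{\mathbf L}_\Z U$, with the diagonal action, and then the multiplication of $U$, which is $G$-equivariant. The resulting composite
\[
U\cong\Z\otimes^{\mathbf L}_\Z U\rightarrow\mathbf Y\otimes^{\mathbf L}_\Z U\rightarrow U\otimes^{\mathbf L}_\Z U\rightarrow U\otimes_\Z U\rightarrow U
\]
is the identity. Hence $U$ is a retract of $\mathbf Y\otimes^{\mathbf L}_\Z U$ in the derived category.

Lift $\partial$ to projective resolutions, truncate these at their $d$-th syzygies, and take the shifted mapping cone. This gives a complex $\mathbf L$ quasi-isomorphic to $\mathbf Y$ and concentrated in homological degrees $-1,\dots,d$. Its terms are projective if $\dim=\pd$, and flat if $\dim=\fd$. In particular they are $\Z$-flat, so $\mathbf L\otimes_\Z U$ represents $\mathbf Y\otimes^{\mathbf L}_\Z U$. By \eqref{eq:diag1}, each term of $\mathbf L\otimes_\Z U$ has dimension at most $1$ over $\Z G$. Therefore $\Ext^j_{\Z G}(\mathbf L\otimes_\Z U,M)$, respectively $\Tor_j^{\Z G}(M,\mathbf L\otimes_\Z U)$, vanishes for all modules $M$ and all $j>d+1$. The same holds for the retract $U$.
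\end{proof}

\begin{proposition}\label{prop:key}
If $\Gcd_kG<\infty$, then $\pd_{\Lambda G}X<\infty$. If $\Ghd_kG<\infty$, then $\fd_{\Lambda G}X<\infty$.
\end{proposition}

\begin{proof}
Let $n$ be the Gorenstein dimension in question, and let $\dim$ be $\pd$ or $\fd$ accordingly. By Proposition~\ref{prop:known}(v) or Lemma~\ref{lem:approx}, the trivial module $k$ embeds in a $kG$-module $A^0$ with $\dim_{kG}A^0\le n$, in such a way that the cokernel embeds in a projective $kG$-module $A^1$. As a $\Z G$-module, a free $kG$-module is induced from an abelian group. Hence projective (respectively, flat) $kG$-modules have projective (respectively, flat) dimension at most $1$ over $\Z G$. Thus the sequence $0\to k\to A^0\to A^1$ satisfies the hypothesis of Lemma~\ref{lem:retract} with $d=n+1$. We shall bound the dimensions of the outer terms of the exact sequence of $\Lambda G$-modules
\begin{equation}\label{eq:X}
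0\rightarrow\bigoplus_{p\in S}\epsilon_pX\rightarrow X\rightarrow X[S^{-1}]\rightarrow0 .
\end{equation}

In positive characteristic the right-hand term is zero. In characteristic zero, Lemmas~\ref{lem:V}(i) and~\ref{lem:retract} give $\dim_{\Z G}X\le d+1$. After localization, $X[S^{-1}]$ has dimension at most $d+1$ over $\Z[S^{-1}]G=(\Lambda/J)G$. This ring has projective dimension at most $1$ over $\Lambda G$, and so $\dim_{\Lambda G}X[S^{-1}]\le d+2$.

For the left-hand term, let $p\in S$ with $e=e(p)\ge1$. Since $k/pk\ne0$, there is an additive map $k\to\F_p$ sending $1$ to $1$. Lemma~\ref{lem:retract} gives $\dim_{\Z G}(\F_p)^G\le d+1$. Consider the exact sequence
\[
0\rightarrow\Z^G\xrightarrow{\ p\ }\Z^G\rightarrow(\F_p)^G\rightarrow0 .
\]
If $M$ is a $\Z G$-module with $pM=0$, the associated long exact sequences give maps
\begin{gather*}
\Ext^j_{\Z G}(\Z^G,M)\hookrightarrow\Ext^{j+1}_{\Z G}((\F_p)^G,M),\\
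\Tor_{j+1}^{\Z G}(M,(\F_p)^G)\twoheadrightarrow\Tor_j^{\Z G}(M,\Z^G).
\end{gather*}
Hence $\Ext^j_{\Z G}(\Z^G,M)$, respectively $\Tor_j^{\Z G}(M,\Z^G)$, vanishes for $j>d$. Filtering by powers of $p$, we obtain the same vanishing whenever $p^eM=0$. Since $\Z^G$ is torsion-free, a projective $\Z G$-resolution of it reduces modulo $p^e$ to a projective $(\Z/p^e)G$-resolution of $(\Z/p^e)^G\cong\epsilon_pX$. It follows that $\epsilon_pX$ has dimension at most $d$ over $(\Z/p^e)G$. This ring is a direct factor of $\Lambda G$, so $\dim_{\Lambda G}\epsilon_pX\le d$.

The last bound does not depend on $p$. We conclude from \eqref{eq:X} that $\dim_{\Lambda G}X\le d+2$.
\end{proof}

\section{Groups}\label{sec:groups}

We keep the notation of Section~\ref{sec:step}. For a commutative $\Lambda$-algebra $\ell$ and a $\Lambda$-module $M$, we write $M_\ell=\ell\otimes_\Lambda M$. If $M$ is a $\Lambda$-flat $\Lambda G$-module, then a projective resolution of $M$ stays exact under $\ell\otimes_\Lambda-$, and hence
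\begin{equation}\label{eq:base}
\pd_{\ell G}M_\ell\le\pd_{\Lambda G}M,\qquad\fd_{\ell G}M_\ell\le\fd_{\Lambda G}M .
\end{equation}

\subsection{Proofs of Theorems~\texorpdfstring{\ref{theoB}}{B} and~\texorpdfstring{\ref{theoC}}{C}}

The next lemma is the usual construction of a complete resolution from a characteristic module (compare \cite{CK,ET,KS,St0}). We include the proof, since we need a version in which the cokernel is flat but possibly not projective over $k$.

\begin{lemma}\label{lem:char}
Let $k$ be any commutative ring and $0\to k\to A\to B\to0$ be an exact sequence of $kG$-modules, where $B$ is $k$-flat and $d=\fd_{kG}A<\infty$.
\begin{enumerate}
\item[(i)] If $I$ is an injective $kG$-module and $N$ is a $k$-flat $kG$-module, then $\Tor_j^{kG}(I,N)=0$ for $j>d$.
\item[(ii)] We have $\Ghd_kG\le d$.
\item[(iii)] If $\pd_kB^{\otimes i}\le s$ for all $i\ge0$, then $\PGFcd_kG\le\pd_{kG}A+s$.
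\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $I\to I\otimes_kA$ is injective, because $B$ is $k$-flat, and so it splits over $kG$. The module $A$ is also $k$-flat. By \eqref{eq:diag3}, the group $\Tor_j^{kG}(I,N)$ is a direct summand of
\[
\Tor_j^{kG}(I\otimes_kA,N)\cong H_j(G,I\otimes_kA\otimes_kN)\cong\Tor_j^{kG}(I\otimes_kN,A),
\]
which vanishes for $j>d$.

(ii) and (iii) Put $t=d$ for (ii). For (iii), put $t=\pd_{kG}A+s$, which we may assume to be finite. In both cases $t\ge d$. We have exact sequences of $k$-flat $kG$-modules
\[
0\rightarrow B^{\otimes i}\rightarrow A\otimes_kB^{\otimes i}\rightarrow B^{\otimes(i+1)}\rightarrow0,\qquad i\ge0 .
\]
Fix a projective resolution of each $B^{\otimes i}$, and let $K_i$ be its $t$-th syzygy. The horseshoe lemma gives exact sequences $0\to K_i\to Q_i\to K_{i+1}\to0$, where $Q_i$ is a $t$-th syzygy of $A\otimes_kB^{\otimes i}$. By \eqref{eq:diag2}, the module $Q_i$ is flat in case (ii) and projective in case (iii). By (i), we have $\Tor_j^{kG}(I,K_i)=0$ for $j\ge1$ and $I$ injective. Splicing these sequences with a projective resolution of $K_0$, we obtain an acyclic complex which stays acyclic under all functors $I\otimes_{kG}-$. Thus $K_0=\Omega^tk$ is Gorenstein flat in case (ii) and PGF in case (iii).
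\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoB}]
We may assume that $k\ne0$. By Proposition~\ref{prop:known}(iv), the first assertion will follow once we show that $\Gcd_kG<\infty$ implies $\PGFcd_kG<\infty$.

Assume that $\Gcd_kG<\infty$. Lemma~\ref{lem:V}(ii) gives an exact sequence of $kG$-modules
\[
0\rightarrow k\rightarrow X_k\rightarrow\overline X_k\rightarrow0
\]
in which $\overline X_k$ is $k$-flat. By Proposition~\ref{prop:key} and \eqref{eq:base}, we have $\pd_{kG}X_k<\infty$. Every tensor power of $\overline X$ over $\Lambda$ is flat, so it has projective dimension at most $2$ by Lemma~\ref{lem:core}(iv). By base change, every tensor power of $\overline X_k$ has projective dimension at most $2$ over $k$. Lemma~\ref{lem:char}(iii) now yields $\PGFcd_kG<\infty$.

For the upper bound, let $|G|\le\aleph_m$ and $n=\Ghd_kG<\infty$. The $n$-th syzygy of the bar resolution of $k$ is Gorenstein flat, and it has a presentation with coefficients in the image of $\Z G$. By Theorem~\ref{theoA}, its PGF-dimension is at most $m+1$. Hence $\PGFcd_kG\le n+m+1$.
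\end{proof}

For Theorem~\ref{theoC}, we replace $X$ by a module which computes the dimensions exactly, over all $\Lambda$-algebras at once.

\begin{proposition}\label{prop:universal}
Assume that $\Ghd_\Lambda G<\infty$. Then there is an exact sequence $0\to\Lambda\to A\to B\to0$ of $\Lambda$-projective $\Lambda G$-modules with $\fd_{\Lambda G}A<\infty$, such that
\[
\Ghd_\ell G=\fd_{\ell G}A_\ell\qquad\text{and}\qquad\Gcd_\ell G=\pd_{\ell G}A_\ell
\]
for every commutative $\Lambda$-algebra $\ell$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:approx} provides an exact sequence $0\to\Lambda\to A\to B\to0$ with $\fd_{\Lambda G}A<\infty$ and $B$ PGF. Let $\mathbf T$ be an acyclic complex of projective $\Lambda G$-modules having $B$ as a cycle. The modules $A$ and $B$ have finite flat dimension over $\Lambda$, and hence so does every cycle of $\mathbf T$. By Lemma~\ref{lem:core}(iv), all these cycles have projective dimension at most $2$ over $\Lambda$. Each of them is a second syzygy of another, so all of them are $\Lambda$-projective. In particular, $B$ and $A$ are $\Lambda$-projective.

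It follows that $0\to\ell\to A_\ell\to B_\ell\to0$ is exact. Moreover, $\mathbf T_\ell$ is an acyclic complex of projective $\ell G$-modules whose cycles are $\ell$-projective and include $B_\ell$. By \eqref{eq:base}, the dimension $d=\fd_{\ell G}A_\ell$ is finite. Lemma~\ref{lem:char}(i) shows that $\Tor_{d+1}^{\ell G}(I,-)$ vanishes on all cycles of $\mathbf T_\ell$, for every injective module $I$. By dimension shifting along $\mathbf T_\ell$, so does $\Tor_1^{\ell G}(I,-)$. Thus $B_\ell$ is PGF. Since $A_\ell$ has finite flat dimension, it lies in $\PGF(\ell G)^\perp$. The two equalities now follow from Lemma~\ref{lem:approx} and Theorem~\ref{theoB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoC}]
The ring $\Lambda$ is countable, and $\sfli\Lambda\le1$ by Lemma~\ref{lem:core}(iv). If $\Ghd_kG<\infty$, then $\Ghd_\Lambda G<\infty$ by Proposition~\ref{prop:key} and Lemma~\ref{lem:char}(ii), applied to the sequence of Lemma~\ref{lem:V}(ii). The converse follows from Proposition~\ref{prop:universal} and \eqref{eq:base}.

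If these two dimensions are infinite, then so are $\Gcd_kG$ and $\Gcd_\Lambda G$, by Theorem~\ref{theoB}. Otherwise, let $A$ be as in Proposition~\ref{prop:universal}. Since $\Lambda\to k$ is pure by Lemma~\ref{lem:V}(iii), Proposition~\ref{prop:descent} gives
\begin{gather*}
\Ghd_kG=\fd_{kG}A_k=\fd_{\Lambda G}A=\Ghd_\Lambda G,\\
\Gcd_kG=\pd_{kG}A_k=\pd_{\Lambda G}A=\Gcd_\Lambda G .
\end{gather*}
In this case $A_k$ is a weak characteristic module, and it is a characteristic module if $\Gcd_kG<\infty$. Conversely, the existence of a weak characteristic module gives $\Ghd_kG<\infty$ by Lemma~\ref{lem:char}(ii). The existence of a characteristic module gives $\Gcd_kG<\infty$ by Lemma~\ref{lem:char}(iii) with $s=0$.
\end{proof}

\subsection{Sharpness of the bounds}

\begin{remark}
The inequality of Theorem~\ref{theoA} is an equality for every flat module $M$. Indeed, its projective resolutions are pure exact, so $\ppd_RM\le\pd_RM$, while $\pd_RM=\PGFdim_RM$ by Lemma~\ref{lem:approx}.
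\end{remark}

\begin{remark}
For countable groups, both bounds of Theorem~\ref{theoB} are attained in every degree $n$ and over every nonzero commutative ring $k$. The group $\Z^n$ attains the lower one. By \cite[Proposition~5.3]{St2}, which applies to $\Lambda$ because $\sfli\Lambda<\infty$, there is a countable group $G$ with $\Ghd_\Lambda G=n$ and $\Gcd_\Lambda G=n+1$. By Theorem~\ref{theoC}, it has the same dimensions over $k$. For arbitrary $m$, the upper bound is attained over $\Z$ by the direct sum of $\aleph_m$ groups of order two \cite[Proposition~5.4]{St2}.

The first assertion of Theorem~\ref{theoB} does not extend from the module $k$ to all $kG$-modules. The examples of \cite{Zh} show that this fails already when $G$ is trivial.
\end{remark}

\subsection{Applications}

\begin{corollary}\label{cor:mono}
Let $k$ be a nonzero commutative ring and $G$ be a group.
\begin{enumerate}
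\item[(i)] If $H\le G$ and $\ell$ is a commutative $k$-algebra, then $\Ghd_\ell H\le\Ghd_kG$ and $\Gcd_\ell H\le\Gcd_kG$.
\item[(ii)] If $k$ is an algebra over a prime field $F$, then $\Ghd_kG=\Ghd_FG$ and $\Gcd_kG=\Gcd_FG$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem~\ref{theoB}, we may assume that $\Ghd_kG=\Ghd_\Lambda G$ is finite. Let $A$ be as in Proposition~\ref{prop:universal}. Since $A_k$ is $k$-projective, neither base change to $\ell$ nor restriction to $H$ increases its flat or projective dimension. The assertion follows from Lemma~\ref{lem:char}, applied with $s=0$ to the $\ell H$-module $A_\ell$.

(ii) In this case $\Lambda=F$, by Lemma~\ref{lem:core}(i).
\end{proof}

\begin{corollary}\label{cor:field}
Let $k$ be a nonzero commutative ring and $G$ be a group with $\Ghd_kG<\infty$. Then $\Ghd_kG=\max_F\Ghd_FG$, where $F$ runs over the prime fields with $F\otimes_\Z k\ne0$.
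\end{corollary}

\begin{proof}
By Lemma~\ref{lem:core}(i), we have $F\otimes_\Z\Lambda=F$ for the fields in the statement, and $F\otimes_\Z\Lambda=0$ for the other prime fields. Let $A$ be as in Proposition~\ref{prop:universal}. Then
\[
\Ghd_FG=\fd_{FG}A_F\le\fd_{\Lambda G}A=\Ghd_kG,
\]
so the maximum exists; call it $d$.

Let $\mathcal C$ be the class of $\Lambda G$-modules $M$ with $\Tor_j^{\Lambda G}(M,A)=0$ for all $j>d$. If $M$ is an $FG$-module, then $\Tor_j^{\Lambda G}(M,A)\cong\Tor_j^{FG}(M,A_F)$. Hence $\mathcal C$ contains all modules killed by a prime and all modules which are $\Q$-vector spaces. Being closed under extensions and directed unions, it contains all modules which are torsion as abelian groups. For an arbitrary module $M$ with torsion subgroup $M'$, the exact sequence
\[
0\rightarrow M/M'\rightarrow M\otimes_\Z\Q\rightarrow M\otimes_\Z\Q/\Z\rightarrow0
\]
shows that $M/M'\in\mathcal C$, and so $M\in\mathcal C$. Thus $\Ghd_kG=\fd_{\Lambda G}A\le d$.
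\end{proof}

\appendix

\section{Descent along pure ring homomorphisms}\label{sec:appendix}

We give the version for group algebras of the descent theorem of Raynaud and Gruson. An $R$-module $M$ is \emph{Mittag-Leffler} if the map $(\prod_iN_i)\otimes_RM\to\prod_i(N_i\otimes_RM)$ is injective for every family of right modules $N_i$. We use the following facts from \cite[Seconde partie, \S\S2.1--2.2]{RG}:
\begin{enumerate}
\item[(a)] projective modules, and pure submodules of Mittag-Leffler modules, are Mittag-Leffler;
\item[(b)] every countable subset of a Mittag-Leffler module lies in a countably generated pure submodule;
\item[(c)] countably generated flat Mittag-Leffler modules are projective.
\end{enumerate}

\begin{proposition}\label{prop:descent}
Let $\Lambda\to k$ be a homomorphism of commutative rings which is a pure monomorphism of $\Lambda$-modules. For every group $G$ and every $\Lambda$-flat $\Lambda G$-module $A$, we have $\fd_{\Lambda G}A=\fd_{kG}A_k$ and $\pd_{\Lambda G}A=\pd_{kG}A_k$.
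\end{proposition}

\begin{proof}
Put $R=\Lambda G$. The syzygies of $A$ are $\Lambda$-flat, and base change takes them to syzygies of $A_k$. In view of \eqref{eq:base}, it suffices to show that a $\Lambda$-flat $R$-module $M$ is flat (respectively, projective) whenever $M_k$ is flat (respectively, projective) over $kG$.

Assume that $M_k$ is flat, and let $N$ be a right $R$-module. The map $N\to N_k$ is a pure monomorphism of $R$-modules, since tensoring it with an $R$-module $L$ gives the injective map $N\otimes_RL\to(N\otimes_RL)_k$. Pure monomorphisms induce injections on $\Tor$. Hence $\Tor_1^R(N,M)$ embeds in $\Tor_1^R(N_k,M)\cong\Tor_1^{kG}(N_k,M_k)=0$, and $M$ is flat.

Assume now that $M_k$ is projective. For a family of right $R$-modules $N_i$, consider the maps
\[
\Bigl(\prod_iN_i\Bigr)\otimes_RM\rightarrow\Bigl(\prod_i(N_i)_k\Bigr)\otimes_RM\rightarrow\prod_i\bigl((N_i)_k\otimes_RM\bigr).
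\]
The first is injective because $M$ is flat, and the second because $M_k$ is Mittag-Leffler over $kG$. The composite factors through $\prod_i(N_i\otimes_RM)$, so $M$ is Mittag-Leffler.

By Kaplansky's theorem, $M_k=\bigoplus_tQ_t$ with each $Q_t$ countably generated. Call a pure submodule $M'\subseteq M$ \emph{adapted} if $M'_k\subseteq M_k$ is the sum of some of the $Q_t$. The zero submodule is adapted, and so is the union of a chain of adapted submodules.

Let $M'\ne M$ be adapted. Then $M/M'$ is flat and $(M/M')_k$ is the direct sum of the remaining $Q_t$, so $M/M'$ is Mittag-Leffler by the argument above. Using (b), we choose nonzero countably generated pure submodules $C_0\subseteq C_1\subseteq\cdots$ of $M/M'$, such that $(C_{j+1})_k$ contains each of the countably many $Q_t$ to which $(C_j)_k$ projects nontrivially. Their union $C$ is pure and countably generated, hence projective by (a) and (c). Moreover, $C_k$ is the sum of some of the $Q_t$. The preimage of $C$ in $M$ is therefore an adapted submodule of the form $M'\oplus C$. By transfinite induction, $M$ is a direct sum of projective modules.
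\end{proof}

\end{document}
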